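\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\spex}{\operatorname{spex}}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\tl}{\operatorname{tl}}

\title{Guiduli's Problem for General Density Profiles\\
and the Spectral Tur\'an Problem for Degenerate Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guiduli asked how large the spectral radius of a graph can be if any $k$ vertices span at most $ck^p$ edges. Cai, Zeng and Zhang recently answered this question and found a transition at $p=3/2$. We solve the problem, up to a constant factor, for $r$-uniform hypergraphs, for every $\alpha$-spectral radius, and for every density profile $k^j\phi(k)$ with $\phi(k)$ nondecreasing and $\phi(k)/k$ nonincreasing. With $1/\alpha+1/\beta=1$, the answer is
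\[
n^{j/\beta}\Biggl(\max_{k\le n}\frac{\phi(k)}{k^{1/\alpha}}
+\Bigl(\sum_{(\log n)^{1/j}\le k\le n}\frac{\phi(k)^\beta}{k^\beta}\Bigr)^{1/\beta}\Biggr).
\]
For power laws this gives $r-1$ logarithmic transitions, and we find the leading constant at each of them. It follows that for every $r$-partite $r$-graph $F$ with no vertex common to all edges, a Tur\'an number of order $n^p$ determines the order of the spectral Tur\'an number unless $p=r-1+1/\alpha$. Below this exponent we obtain an asymptotic formula that needs no knowledge of the edge-extremal hypergraphs. At the critical exponent for graphs, we show that no logarithm occurs for grids or for other products of two trees. The critical case for a general finite family remains open.
\end{abstract}

\section{Introduction}

Let $G$ be an $r$-uniform hypergraph, or \emph{$r$-graph}, with $r\ge2$. Fix $\alpha>1$ and put $\beta=\alpha/(\alpha-1)$. For $x\in\mathbb R_{\ge0}^{V(G)}$ and $S\subseteq V(G)$, write $x_S=\prod_{v\in S}x_v$. The \emph{$\alpha$-spectral radius} of $G$ is
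\[
\lambda_\alpha(G)=\max_{\|x\|_\alpha=1}P_G(x),\qquad P_G(x)=r!\sum_{e\in E(G)}x_e .
\]
For $r=\alpha=2$ this is the largest adjacency eigenvalue $\lambda(G)$, and for $\alpha=r$ it is $(r-1)!$ times the spectral radius of the adjacency tensor. Let $\ex(n,\cF)$ and $\spex_\alpha(n,\cF)$ be the maxima of $e(G)$ and $\lambda_\alpha(G)$ over $\cF$-free $r$-graphs on $n$ vertices. Forbidden hypergraphs are assumed to have no isolated vertices.

A basic question of spectral extremal theory is how far the first of these numbers determines the second. When $\ex(n,\cF)$ has order $n^r$, there are general answers by Nikiforov \cite{N09,N14} and by Keevash, Lenz and Mubayi \cite{KLM}. For degenerate graphs, Babai and Guiduli \cite{BG} treated complete bipartite graphs, Cioab\u a, Desai and Tait \cite{CDT} even cycles, and Byrne, Desai and Tait \cite{BDT} families with linear Tur\'an number. Xu, Gao and Chang \cite{XGC} showed that an edge bound $O(n^p)$ with $p>3/2$ implies the spectral bound $O(n^{p-1})$. For degenerate hypergraphs, the results known to us concern particular families, such as matchings \cite{KLYZ} and intersecting families \cite{FGC}.

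A Tur\'an bound holds in every subhypergraph. This leads to the following problem, which Guiduli \cite{G} posed for graphs and $f(k)=k^p$.

\begin{problem}\label{prob}
Suppose that every $S\subseteq V(G)$ spans at most $Df(|S|)$ edges. How large can $\lambda_\alpha(G)$ be?
\end{problem}

Cai, Zeng and Zhang \cite{CZZ} solved Guiduli's case with sharp constants. The maximum of $\lambda(G)/D$ has order $\sqrt n$, $\sqrt{n\log n}$ or $n^{p-1}$ according as $p$ is below, at or above $3/2$. They asked where else this trichotomy occurs. We derive it, together with its hypergraph versions, from a single formula.

\begin{definition}
Let $1\le j\le r-1$. A \emph{$j$-profile} is a function $f(k)=k^j\phi(k)$, where $\phi:\mathbb N\to(0,\infty)$ is nondecreasing and $\phi(k)/k$ is nonincreasing. Put
\[
d_f(G)=\max_{\varnothing\ne S\subseteq V(G)}\frac{e(G[S])}{f(|S|)},\qquad
\Lambda_f(n)=\max_{|V(G)|=n,\ e(G)>0}\frac{\lambda_\alpha(G)}{d_f(G)} .
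\]
For $f(k)=k^p$ we write $d_p$ and $\Lambda_p$.
\end{definition}

\begin{theorem}\label{thm:main}
For every $j$-profile $f$ and every $n\ge r$,
\[
\Lambda_f(n)=\Theta\Bigl(n^{j/\beta}\bigl(H+\Sigma^{1/\beta}\bigr)\Bigr),\qquad
H=\max_{k\le n}\frac{\phi(k)}{k^{1/\alpha}},\qquad
\Sigma=\sum_{(\log n)^{1/j}\le k\le n}\Bigl(\frac{\phi(k)}k\Bigr)^{\beta}.
\]
The implied constants depend only on $r$ and $\alpha$.
\end{theorem}

The lower limit in $\Sigma$ is not visible for power laws. Scales above it add up. Scales below it do not, because they force complete partite subhypergraphs. For example, let $r=\alpha=2$, $k_1=1$, $k_{i+1}=2^{k_i}$ and $\phi(k)=\max_i\min\{\sqrt{k_i},k/\sqrt{k_i}\}$. Then $\sum_k(\phi(k)/k)^2$ diverges, and yet $\Lambda_f(n)=\Theta(\sqrt n)$.

For power laws there is one transition between any two consecutive integers.

\begin{theorem}\label{thm:power}
Let $1\le p<r$ and $j=\lfloor p\rfloor$. Then
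\[
\Lambda_p(n)=\begin{cases}
\Theta\bigl(n^{j/\beta}\bigr),&p<j+1/\alpha,\\[2pt]
(K+o(1))\,n^{j/\beta}(\log n)^{1/\beta},&p=j+1/\alpha,\\[2pt]
\Theta\bigl(n^{p-(j+1)/\alpha}\bigr),&p>j+1/\alpha,
\end{cases}
\]
where $K=r!\,r^{-r/\alpha}\,j^{-j/\beta}\,\alpha^{-1/\beta}\,p^p$.
\end{theorem}

For $r=\alpha=2$ we recover the constant $K=3\sqrt3/4$ of \cite{CZZ}.

We turn to forbidden subhypergraphs. Let $K^{(j)}_t$ be the complete $j$-graph on $t$ vertices, and let $K^{(j)}[t]$ be the complete $j$-partite $j$-graph with classes of size $t$. For an $(r-j)$-graph $T$ and a $j$-graph $J$ on disjoint vertex sets, let $T*J$ be the $r$-graph with edges $Y\cup S$, where $Y\in E(T)$ and $S\in E(J)$. Define
\begin{align*}
\mu^-&=\sup\{\lambda_\alpha(T):T*K^{(j)}_t\text{ is $\cF$-free for all }t\},\\
\mu^+&=\sup\{\lambda_\alpha(T):T*K^{(j)}[t]\text{ is $\cF$-free for all }t\},
\end{align*}
and put $\theta_j=r^{-r/\alpha}j^{j/\alpha}(r-j)^{(r-j)/\alpha}$.

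\begin{theorem}\label{thm:turan}
Let $1\le j\le r-1$, and let $\cF$ be any family of $r$-graphs with $\ex(n,\cF)=O(n^p)$ for some $p<j+1/\alpha$. Then $L=\lim_{n\to\infty}\spex_\alpha(n,\cF)/n^{j/\beta}$ exists, and
\[
\binom rj\theta_j\,\mu^-\le L\le\binom rj\theta_j\,\mu^+<\infty .
\]
In particular, both bounds equal $L$ when $j=1$.
\end{theorem}

For an $r$-partite $r$-graph $F$, let $\sigma(F)$ be the least size of a \emph{crosscut}, that is, a set meeting each edge exactly once. Let $\tau(F)$ be the least size of a class in an $r$-partition of $F$. We call $F$ \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive ones share $r-1$ vertices.

\begin{corollary}\label{cor}
Let $F$ be an $r$-partite $r$-graph with no vertex common to all edges.
\begin{enumerate}[(1)]
\item If $\ex(n,F)=\Theta(n^p)$ with $p>r-1+1/\alpha$, then $\spex_\alpha(n,F)=\Theta(n^{p-r/\alpha})$.
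\item If $\ex(n,F)=O(n^p)$ with $p<r-1+1/\alpha$, then $\spex_\alpha(n,F)=(L+o(1))n^{(r-1)/\beta}$, where
\[
0<r\theta_{r-1}(\sigma(F)-1)^{1/\beta}\le L\le r\theta_{r-1}(\tau(F)-1)^{1/\beta}.
\]
The two bounds agree if $F$ is tightly connected.
\end{enumerate}
\end{corollary}

By Erd\H os's theorem \cite{E64}, every $r$-partite $F$ satisfies the hypothesis of (2) once $\alpha$ is close enough to $1$. For an example with $\alpha=r=3$, let $K_{s,t}^+$ be obtained by adding a separate new vertex to each edge of $K_{s,t}$, where $s\ge3$ and $t>(s-1)!$. Here $\sigma=\tau=s$, and Kostochka, Mubayi and Verstra\"ete \cite{KMV} proved that $\ex(n,K_{s,t}^+)=\Theta(n^{3-3/s})$. Hence
\[
\spex_3(n,K_{s,t}^+)=\begin{cases}\bigl((2s-2)^{2/3}+o(1)\bigr)n^{4/3},&s\in\{3,4\},\\ \Theta(n^{2-3/s}),&s\ge5.\end{cases}
\]

At the critical exponent, density alone cannot remove the logarithm. Our last theorem removes it for a natural class of graphs with Tur\'an exponent $3/2$, including all grids.

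\begin{theorem}\label{thm:grid}
Let $T_1$ and $T_2$ be trees with $s\ge2$ and $t\ge2$ vertices. Every $n$-vertex graph with $\lambda(G)\ge2(s+t)\sqrt{stn}$ contains the Cartesian product $T_1\square T_2$. Hence $\spex_2(n,T_1\square T_2)=\Theta(\sqrt n)$.
\end{theorem}

Besides \cite{CZZ}, the closest work concerns sums of powers of degrees. F\"uredi and K\"undgen \cite{FK} found a phase transition for these sums in graphs, and Gao, Liu, Ma and Pikhurko \cite{GLMP} extended it to hypergraphs. The parameters $\sigma$ and $\tau$ play the same roles in \cite{GLMP} as they do here. Comparing a set of heavy vertices with a random set of similar size is an idea used in \cite{CZZ,GLMP}. We sample in proportion to the eigenvector, which replaces the graphon operator estimate of \cite{CZZ}. Our lower bounds adapt the multiscale construction of \cite{CZZ}, and the existence of $L$ uses a vertex-deletion argument of Nikiforov \cite{N14}.

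The edge version of Theorem~\ref{thm:grid} is due to Brada\v c, Janzer, Sudakov and Tomon \cite{BJST} when one tree is a path. We recall, but have not been able to check, that a 2026 preprint of Wang and Yang proves the edge version for two arbitrary trees by resampling vertices of a random tree embedding. We claim no novelty for resampling. The point here is to apply it to the maximal-entropy random walk, so that no regularization is needed.

\section{Notation and preliminaries}

Logarithms are natural, and $C$ denotes positive constants that depend only on $r$ and $\alpha$. A \emph{dyadic} number is one of $1,2,4,\dots$. If $\|x\|_\alpha\le1$ and $\mathcal S$ is a family of sets of the same positive size, then $\sum_{S\in\mathcal S}x_S^\alpha\le1$. So H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{S\in\mathcal S}x_S\le|\mathcal S|^{1/\beta},\qquad\text{and in particular}\qquad\|x\|_1\le n^{1/\beta}.
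\end{equation}
If $z_1\ge z_2\ge\dots\ge0$ and $\sum_bz_b^\alpha\le1$, then
\begin{equation}\label{eq:dyadic}
bz_b^\alpha\le1\ \text{ for all }b,\qquad\sum_{b\text{ dyadic}}bz_b^\alpha\le2 .
\end{equation}

Let $Z$ be a sum of independent Bernoulli variables with $\E Z\le\mu$. We use Chernoff's inequalities in the forms $\Pr(Z\ge R)\le2^{-R}$ for $R\ge6\mu$, and $\Pr(Z\ge(1+\eta)\mu)\le e^{-\eta^2\mu/3}$ for $0<\eta\le1$. Also $\E[Zg(Z)]\le\mu\E g(Z+1)$ for nondecreasing $g\ge0$. Applying this $r$ times gives
\begin{equation}\label{eq:moment}
\E(a+Z)^r\le(a+\mu+r)^r\qquad(a\ge0).
\end{equation}

In the upper bounds, $f$ is a $j$-profile and $G$ is an $r$-graph on $[n]$ with $d_f(G)\le D$. We fix $x\ge0$ with $\|x\|_\alpha=1$ and $P_G(x)=\lambda_\alpha(G)$, and label the vertices so that $x_1\ge\dots\ge x_n$. The \emph{head} $\hd(e)$ of an edge consists of its $r-j$ smallest labels, and the \emph{tail} $\tl(e)$ consists of the other $j$. The \emph{pivot} of $e$ is the largest label in its head. The \emph{weight} of a set of edges is the sum of the numbers $x_e$ over it.

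\begin{lemma}\label{lem:sample}
Let $y_1\ge\dots\ge y_n\ge0$ and $1\le a\le n$. The sum of $y_{\tl(e)}$ over all edges with pivot in $[a,2a)$ is at most $CD\phi(a)\|y\|_1^j$.
\end{lemma}

\begin{proof}
Call the sum $W$, and assume $T=\|y\|_1>0$. For $v>a$ we have $ay_v\le T$. Let $R$ contain every vertex $v\le2a$, and each other vertex $v$ independently with probability $ay_v/T$. An edge counted in $W$ lies in $R$ with probability at least $(a/T)^jy_{\tl(e)}$. Moreover $|R|\le2a+Z$ with $\E Z\le a$. The function $f$ is nondecreasing, and $f(k)\le(k/a)^rf(a)$ for $k\ge a$. Hence, by \eqref{eq:moment},
\[
(a/T)^jW\le\E\,e(G[R])\le Df(a)\,a^{-r}\,\E(2a+Z)^r\le(r+3)^rDa^j\phi(a).\qedhere
\]
\end{proof}

List the $(r-j)$-subsets of $[n]$ as $Y_1,Y_2,\dots$ so that $z_b=x_{Y_b}$ is nonincreasing, breaking ties by increasing sum of labels. Put $z_b=0$ beyond the end of the list. Then $\sum_bz_b^\alpha\le1$. Replacing $\max Y_b$ by a smaller label outside $Y_b$ gives an earlier set, and there are $\max Y_b-(r-j)$ ways to do this. Therefore
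\begin{equation}\label{eq:rank}
\max Y_b\le b+r-j-1\le rb .
\end{equation}
Put $c_a=\phi(a)a^{-1/\alpha}$.

\begin{lemma}\label{lem:tail}
Let $m$ be dyadic. The edges whose head is $Y_b$ for some $b\ge m$ have weight at most
\[
CDn^{j/\beta}\Biggl(\sum_{a<m}(a/m)^{1/\alpha}c_a+\Bigl(\sum_{a\ge m}c_a^\beta\Bigr)^{1/\beta}\Biggr),
\]
where $a$ runs over the dyadic numbers up to $n$.
\end{lemma}

\begin{proof}
Let $b\ge m$ be dyadic. An edge whose head has index in $[b,2b)$ satisfies $x_e\le z_bx_{\tl(e)}$, and by \eqref{eq:rank} its pivot is less than $2rb$. By Lemma~\ref{lem:sample} and \eqref{eq:holder}, the weight in question is at most $CDn^{j/\beta}$ times
\[
\sum_{b\ge m}z_b\sum_{a<2rb}\phi(a)=\sum_{b\ge m}\ \sum_{a<2rb}(a/b)^{1/\alpha}\,c_a\,\bigl(b^{1/\alpha}z_b\bigr),
\]
with $a\le n$ and $b$ dyadic. For the terms with $a<m$, use $b^{1/\alpha}z_b\le1$ and sum the geometric series in $b$. For the terms with $a\ge m$, write $b=2^ia$, so that $2^i>1/(2r)$. For fixed $i$, H\"older's inequality and \eqref{eq:dyadic} bound the sum over $a$ by $2^{(1-i)/\alpha}(\sum_{a\ge m}c_a^\beta)^{1/\beta}$. Summing over $i$ finishes the proof.
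\end{proof}

We need Erd\H os's theorem \cite{E64} with $t$ allowed to grow with $n$, so we include the proof.

\begin{lemma}\label{lem:box}
If a $j$-graph on $n$ vertices has at least $\rho n^j$ edges and $\rho^{t^{j-1}}n\ge2(jt)^2$, then it contains $K^{(j)}[t]$.
\end{lemma}

\begin{proof}
This is clear for $j=1$. For $j\ge2$, choose vertices $u^i_\omega$, with $1\le i<j$ and $\omega\in[t]$, uniformly and independently. Let $X$ count the vertices $w$ such that $\{u^1_{\omega_1},\dots,u^{j-1}_{\omega_{j-1}},w\}$ is an edge for all $\omega_1,\dots,\omega_{j-1}$. Applying Jensen's inequality $j-1$ times gives $\E X\ge\rho^{t^{j-1}}n$. Choices with a repeated vertex have probability at most $(jt)^2/n$, so they contribute at most $(jt)^2$ to $\E X$. Hence some choice without repetition has $X\ge t$.
\end{proof}

The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:power} come from one construction. Put $h=r-j-1$. Take disjoint sets $A_0$, $A=[N]$ and $B$ with $|A_0|=h$, and a vector $g\in[0,1]^N$. For $k\in A$ and each $j$-set $S\subseteq B$, include the edge $A_0\cup\{k\}\cup S$ independently with probability $g_k$. Call the resulting $r$-graph $G(g)$.

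\begin{lemma}\label{lem:random}
If $\|g\|_\beta\ge1$ and $|B|\to\infty$, then with probability $1-o(1)$,
\[
\lambda_\alpha(G(g))\ge(1-o(1))\,\frac{r!}{j!}\,r^{-r/\alpha}j^{j/\alpha}\,\|g\|_\beta\,|B|^{j/\beta},
\]
uniformly in $N$ and $g$.
\end{lemma}

\begin{proof}
Assign the value $r^{-1/\alpha}$ to each vertex of $A_0$, the value $r^{-1/\alpha}(g_k/\|g\|_\beta)^{\beta-1}$ to $k\in A$, and the value $(j/(r|B|))^{1/\alpha}$ to each vertex of $B$. The resulting vector $y$ has $\|y\|_\alpha=1$, and
\[
\E P_{G(g)}(y)=r!\,r^{-r/\alpha}j^{j/\alpha}\,\|g\|_\beta\binom{|B|}{j}|B|^{-j/\alpha}.
\]
The variable $P_{G(g)}(y)$ is a sum of independent terms in $[0,r!\,|B|^{-j/\alpha}]$. Its variance is therefore $O(|B|^{-j})$ times the square of its mean, and Chebyshev's inequality applies.
\end{proof}

\section{Proof of the main theorem and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
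Since $\phi(1)\le\phi(k)\le k\phi(1)$, both sides of the theorem have order $\phi(1)$ for bounded $n$. So we assume throughout that $n$ is large in terms of $r$ and $\alpha$. Let $G$ have an edge, and put $D=d_f(G)$. Then $D\ge1/f(r)$ and $H\ge\phi(1)$, so $DH\ge r^{-r}$. Let $m$ be the largest dyadic number with $m^j\le(\log n)/(4\beta)$.

We first apply Lemma~\ref{lem:tail}. Its first sum is at most $CH$. In its second sum, only boundedly many terms have $a\le2(\log n)^{1/j}$, and each is at most $H^\beta$. Every other term satisfies
\[
c_a^\beta=a\Bigl(\frac{\phi(a)}a\Bigr)^\beta\le2\sum_{a/2<k\le a}\Bigl(\frac{\phi(k)}k\Bigr)^\beta .
\]
So the edges with head $Y_b$, $b\ge m$, have weight at most $CDn^{j/\beta}(H+\Sigma^{1/\beta})$.

For a $j$-set $S$, define its \emph{type} $T_S$ as the set of those $Y_b$, $b<m$, for which some edge has head $Y_b$ and tail $S$. By \eqref{eq:holder}, the remaining edges have weight
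\[
\sum_Sx_S\sum_{Y\in T_S}x_Y\le\sum_Sx_S\,|T_S|^{1/\beta}.
\]
Put $\rho=4^{-\beta m}$, and call a type \emph{popular} if at least $\rho n^j$ sets have it. There are at most $2^m$ types. By \eqref{eq:holder}, the sets of unpopular type contribute at most
\[
2^m\cdot m\cdot(\rho n^j)^{1/\beta}\le n^{j/\beta}\le CDHn^{j/\beta}.
\]

Now let $T$ be a popular type with $t=|T|\ge1$. Since $t\le m$, we have $\rho^{t^{j-1}}n\ge4^{-\beta m^j}n\ge\sqrt n\ge2(jt)^2$. By Lemma~\ref{lem:box}, the sets of type $T$ contain a copy of $K^{(j)}[t]$. Together with the members of $T$, this copy gives $t^{j+1}$ edges of $G$ on at most $rt$ vertices. Hence $t^{j+1}\le Df(rt)\le r^rDt^j\phi(t)$, and so
\[
t^{1/\beta}=t\cdot t^{-1/\alpha}\le r^rD\phi(t)t^{-1/\alpha}\le r^rDH .
\]
Since $\sum_Sx_S\le n^{j/\beta}$, the sets of popular type contribute at most $CDHn^{j/\beta}$. This proves the upper bound.
\end{proof}

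\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound]
Take $N=\lfloor(n-h)/2\rfloor$ and $|B|=n-h-N$, so that $n\le3N$. Both constructions below use an integer $M\le N$ and the number $D=M/\phi(M)$, and have $g_k=1$ for $k\le M$. A set of size $s\le M$ spans at most $s^{j+1}$ edges of $G(g)$. This is at most $Df(s)$, since $s/\phi(s)\le D$. So only sets of size $s>M$ need to be checked.

First choose $M\le N$ to maximize $c_M$. Then $c_M\ge H/3$. Put $g_k=0$ for $k>M$. A set of size $s>M$ spans at most $Ms^j\le Df(s)$ edges, so $d_f(G(g))\le D$. Also $\|g\|_\beta=M^{1/\beta}=Dc_M$. Lemma~\ref{lem:random} gives $\Lambda_f(n)\ge Hn^{j/\beta}/C$.

Next take $M=\lceil(\log n)^{1/j}\rceil$, and put $g_k=D(\phi(k)-\phi(k-1))$ for $k>M$. The profile conditions give $0\le g_k\le D\phi(k)/k\le1$ for $k>M$. Moreover,
\begin{equation}\label{eq:partial}
g_1+\dots+g_k=D\phi(k)\qquad(M\le k\le N).
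\end{equation}
Let $s>M$. The $g_k$ with $k\le s$ sum to at most $D\phi(s)$, and each later one is at most $D\phi(s)/s$. So any $s$ of them sum to at most $2D\phi(s)$, and an $s$-set spans at most $2Df(s)$ edges in expectation. We have $Df(s)\ge Ms^j\ge sM^j\ge s\log n$. By Chernoff's inequality, a given $s$-set spans more than $12Df(s)$ edges with probability at most $n^{-8s}$. A union bound shows that $d_f(G(g))\le12D$ with probability $1-o(1)$.

Hardy's inequality states that $\sum_k\bigl((g_1+\dots+g_k)/k\bigr)^\beta\le\alpha^\beta\sum_kg_k^\beta$. With \eqref{eq:partial} it gives
\[
\|g\|_\beta\ge\frac D\alpha\Bigl(\sum_{M\le k\le N}\bigl(\phi(k)/k\bigr)^\beta\Bigr)^{1/\beta}.
\]
The last sum differs from $\Sigma$ by at most $n(\phi(N)/N)^\beta\le3H^\beta$. Lemma~\ref{lem:random} and the first construction now give the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}, noncritical cases and critical upper bound]
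Write $p=j+\gamma$. For $\gamma\ne1/\alpha$, apply Theorem~\ref{thm:main} with $\phi(k)=k^\gamma$. From now on let $\gamma=1/\alpha$, and put $\kappa=p^pj^{-j}\gamma^{-\gamma}$. Then
\begin{equation}\label{eq:K}
K=r!\,r^{-r/\alpha}j^{j/\alpha}\kappa\gamma .
\end{equation}
Let $D=d_p(G)$, $n_1=n/\log n$ and $n_2=n/(\log n)^2$. We discard two classes of edges, each of weight $o(Dn^{j/\beta}(\log n)^{1/\beta})$.

The first class consists of the edges with pivot greater than $n_2$. By Lemma~\ref{lem:sample} and \eqref{eq:dyadic}, the edges with pivot in $[a,2a)$ have weight at most $CDx_aa^{1/\alpha}n^{j/\beta}\le CDn^{j/\beta}$. Only $O(\log\log n)$ dyadic values of $a$ are involved.

The second class consists of the edges with a tail vertex $v\le n_1$. Put $\varepsilon=(\log n)^{-1/\beta}$. Let $y_v=x_v/\varepsilon$ for $v\le n_1$, and $y_v=x_v$ otherwise. Then $y$ is nonincreasing, $\|y\|_1\le2n^{1/\beta}$, and $x_{\tl(e)}\le\varepsilon y_{\tl(e)}$ for every edge of this class. By Lemma~\ref{lem:sample}, H\"older's inequality and \eqref{eq:dyadic}, the class has weight at most
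\[
\varepsilon CDn^{j/\beta}\sum_{a\le n\text{ dyadic}}a^{1/\alpha}x_a\le CDn^{j/\beta}.
\]

Every remaining edge has its pivot in $(h,n_2]$ and its tail in $B=\{v:v>n_1\}$. Let $w_k$ be the sum of $x_{\tl(e)}$ over the remaining edges with pivot $k$. Put
\[
m_A=\sum_{h<k\le n_2}x_k^\alpha,\qquad m_B=\sum_{v\in B}x_v^\alpha,\qquad T=n^{1/\beta}(m_B+\eta)^{1/\alpha},
\]
where $\eta>0$ is fixed. Then $\sum_{v\in B}x_v\le T$.

Let $a\le n_2$ and $t=ja/\gamma$. Form $R$ from $[a]$ by adding each $v\in B$ independently with probability $tx_v/T$. These probabilities are $O_\eta((\log n)^{1/\alpha-2})$, because $x_v\le n_1^{-1/\alpha}$, so they are less than $1$. Since $p\le r$, \eqref{eq:moment} gives
\[
(t/T)^j\sum_{k\le a}w_k\le\E\,e(G[R])\le D(a+t+r)^p .
\]
As $(a+t)^pt^{-j}=\kappa a^\gamma$, we obtain
\[
\sum_{k\le a}w_k\le\kappa DT^j(a^\gamma+C)\le\kappa DT^j\Bigl(C+\sum_{h<k\le a}\gamma k^{\gamma-1}\Bigr).
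\]
The sequence $x_k$ is nonincreasing and $(1-\gamma)\beta=1$. Summation by parts and H\"older's inequality therefore give
\[
\sum_kx_kw_k\le\kappa DT^j\Bigl(C+\sum_{h<k\le n_2}\gamma k^{\gamma-1}x_k\Bigr)
\le\kappa DT^j\bigl(C+\gamma\,m_A^{1/\alpha}(\log n)^{1/\beta}\bigr).
\]
An edge with pivot $k$ has $x_{\hd(e)}\le x_1\cdots x_h\,x_k$. Since $x_1^\alpha+\dots+x_h^\alpha+m_A+m_B\le1$ and $h+1+j=r$, the AM--GM inequality gives
\[
x_1^\alpha\cdots x_h^\alpha\,m_A\,(m_B+\eta)^j\le j^j\bigl((1+\eta)/r\bigr)^r .
\]
Together with \eqref{eq:K}, these estimates show that
\[
\lambda_\alpha(G)\le\bigl((1+\eta)^{r/\alpha}K+o(1)\bigr)Dn^{j/\beta}(\log n)^{1/\beta},
\]
uniformly in $G$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}, critical lower bound]
Keep $\gamma$ and $\kappa$ as above. Take $N=\lfloor n/\log n\rfloor$, $|B|=n-h-N$, $D=(\log n)^2$ and $M=(j!\,\kappa D)^\beta$. Put
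\[
g_k=j!\,\kappa\gamma D\,(k+M)^{\gamma-1}\le1 .
\]
Any $a$ of these numbers sum to at most $j!\,\kappa Da^\gamma$. Consider an $s$-set with $a$ vertices in $A$ and $b$ vertices in $B$. By the weighted AM--GM inequality, its expected number of edges is at most $\kappa Da^\gamma b^j\le D(a+b)^p\le Ds^p$.

For fixed $\eta\in(0,1)$, it spans more than $(1+\eta)Ds^p$ edges with probability at most $e^{-\eta^2Ds^p/3}\le n^{-2s}$. So $d_p(G(g))\le(1+\eta)D$ with probability $1-o(1)$. Finally, $\|g\|_\beta=(1+o(1))\,j!\,\kappa\gamma D(\log n)^{1/\beta}$. Apply Lemma~\ref{lem:random} and \eqref{eq:K}, and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
We may assume $p=j+\gamma$ with $0\le\gamma<1/\alpha$. There is a constant $D$ such that $d_p(G)\le D$ for every $\cF$-free $G$. If $T$ has $t\ge1$ edges and $T*K^{(j)}[t]$ is $\cF$-free, then $t^{j+1}\le D(rt)^p$. So $t$ is bounded, and $\mu^+<\infty$.

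Fix a dyadic $m$ and put $k=rm$. Consider the $\cF$-free $r$-graphs $G'$ on $U\cup B$, with $|U|=k$ and $|B|=n$, in which every edge has exactly $r-j$ vertices in $U$. Let $q_k(n)$ be the maximum of $P_{G'}(y)$ over these $G'$ and over all $y\ge0$ whose restrictions to $U$ and to $B$ both have $\alpha$-norm $1$. By homogeneity and the AM--GM inequality, the largest value of $\lambda_\alpha(G')$ is $\theta_jq_k(n)$.

Let $G$ be $\cF$-free on $[n]$, labelled as in Section~2, and put $U=[k]$. An edge with fewer than $r-j$ vertices in $U$ has pivot greater than $rm$. By \eqref{eq:rank} and Lemma~\ref{lem:tail}, such edges have weight $O(m^{\gamma-1/\alpha}\log(2m))\,n^{j/\beta}$. The edges with more than $r-j$ vertices in $U$ have weight at most $2^k\sum_{i<j}\|x\|_1^i=o(n^{j/\beta})$. Hence
\begin{equation}\label{eq:reduce}
\theta_jq_k(n-k)\le\spex_\alpha(n,\cF)\le\theta_jq_k(n-k)+(\varepsilon_k+o(1))n^{j/\beta},
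\end{equation}
where $\varepsilon_k\to0$ as $k\to\infty$.

We next show that $q_k(n)/n^{j/\beta}$ converges. Let $G'$ and $y$ attain $q_k(n)$. The polynomial $P_{G'}$ is homogeneous of degree $j$ in the variables of $B$. By Lagrange's rule, the terms containing a vertex $v\in B$ sum to $jy_v^\alpha q_k(n)$. Delete a vertex $v\in B$ with $z=y_v^\alpha\le1/n$, and renormalize. For large $n$ this gives
\[
q_k(n-1)\ge\frac{1-jz}{(1-z)^{j/\alpha}}\,q_k(n)\ge\Bigl(1-\frac j{\beta n}-\frac C{n^2}\Bigr)q_k(n).
\]
Thus $q_k(n)/n^{j/\beta}\le(1+C/n^2)\,q_k(n-1)/(n-1)^{j/\beta}$, and convergence follows. By \eqref{eq:reduce}, the upper and lower limits of $\spex_\alpha(n,\cF)/n^{j/\beta}$ differ by at most $\varepsilon_k$. Since $k$ can be arbitrarily large, $L$ exists.

To bound $q_k(n)$, give each $j$-set $S\subseteq B$ the type $T_S=\{Y\subseteq U:Y\cup S\in E(G')\}$. Call a type $T$ \emph{bad} if $T*K^{(j)}[t]$ contains a member of $\cF$ for some $t$. The number of types is bounded. By Lemma~\ref{lem:box}, only $o(n^j)$ sets have a bad type, and by \eqref{eq:holder} they contribute $o(n^{j/\beta})$ to $P_{G'}(y)$. Every other set $S$ has $\sum_{Y\in T_S}y_Y\le\mu^+/(r-j)!$. Also $\sum_Sy_S\le n^{j/\beta}/j!$. Therefore
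\[
q_k(n)\le\Bigl(\binom rj\mu^++o(1)\Bigr)n^{j/\beta},
\]
and \eqref{eq:reduce} gives the upper bound on $L$.

For the lower bound, take $T$ as in the definition of $\mu^-$ and the $\cF$-free $r$-graph $T*K^{(j)}_{n-|V(T)|}$. Put an optimal vector of $T$ on $V(T)$ and a constant vector on the other vertices, with $\alpha$th powers summing to $(r-j)/r$ and $j/r$ respectively. This gives $L\ge\binom rj\theta_j\lambda_\alpha(T)$. Finally, $K^{(1)}_t=K^{(1)}[t]$, so $\mu^-=\mu^+$ when $j=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (1), the upper bound is Theorem~\ref{thm:power} with $j=r-1$. The constant vector gives $\lambda_\alpha(G)\ge r!\,e(G)n^{-r/\alpha}$, and hence the lower bound.

For (2), apply Theorem~\ref{thm:turan} with $j=r-1$. A $1$-graph $T$ with $k$ edges has $\lambda_\alpha(T)=k^{1/\beta}$. For large $t$, the $r$-graph $T*K_t^{(r-1)}$ contains $F$ exactly when $k\ge\sigma(F)$, and $T*K^{(r-1)}[t]$ contains $F$ exactly when $k\ge\tau(F)$. So $\mu^-=(\sigma(F)-1)^{1/\beta}$ and $\mu^+=(\tau(F)-1)^{1/\beta}$. The hypothesis on $F$ means that $\sigma(F)\ge2$.

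Fix an $r$-partition and a crosscut of $F$. If two edges share $r-1$ vertices, the crosscut meets them in the same class. So every crosscut of a tightly connected $F$ is a class, and $\sigma(F)=\tau(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Pass to a component with spectral radius $\lambda=\lambda(G)$, and let $x>0$ be its Perron vector with $\|x\|_2=1$. Consider the Markov chain that moves from $w$ to a neighbour $w'$ with probability $x_{w'}/(\lambda x_w)$. It is reversible, with stationary distribution $\pi(w)=x_w^2$. In the stationary chain, a walk $w_0\dots w_\ell$ has probability $x_{w_0}x_{w_\ell}/\lambda^\ell$. Hence, given all other entries, an interior entry $w_i$ is uniform among the common neighbours of $w_{i-1}$ and $w_{i+1}$.

Root the trees at $o_1$ and $o_2$, and write $u^-$ for the parent of $u$. We define a random homomorphism $\xi:T_1\square T_2\to G$, treating each pair after all pairs of its ancestors. Choose $\xi(o_1,o_2)$ from $\pi$. Obtain $\xi(u,o_2)$ from $\xi(u^-,o_2)$, and $\xi(o_1,v)$ from $\xi(o_1,v^-)$, by a step of the chain. For $u\ne o_1$ and $v\ne o_2$, choose $\xi(u,v)$ uniformly among the common neighbours of $\xi(u^-,v)$ and $\xi(u,v^-)$. One such neighbour is $\xi(u^-,v^-)$.

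We claim that $\xi(u^-,v),\xi(u^-,v^-),\xi(u,v^-)$ is a stationary walk. The root paths of $u$ and $v$ span a rectangular grid, on which the law of $\xi$ does not depend on the order of exposure. By reversibility, the path from $(o_1,v)$ through $(o_1,o_2)$ to $(u,o_2)$ carries a stationary walk. Expose the rest of the rectangle row by row. Each step replaces one corner of the current staircase path by the opposite corner of its square. This resamples one interior entry of the walk from its conditional distribution, so the walk remains stationary. Just before $(u,v)$ is exposed, the three pairs in the claim are consecutive on the staircase. This proves the claim.

Let $d(w,w')$ be the number of common neighbours of $w$ and $w'$. By the claim, $(\xi(u^-,v),\xi(u,v^-))$ equals $(w,w')$ with probability $x_wx_{w'}d(w,w')/\lambda^2$. So $\xi(u,v)$ coincides with an earlier image with probability at most
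\[
\sum_{w,w':\,d(w,w')>0}\frac{x_wx_{w'}d(w,w')}{\lambda^2}\cdot\frac{st}{d(w,w')}\le\frac{stn}{\lambda^2}.
\]
For a vertex on one of the two axes, the image $w$ of its parent has distribution $\pi$. The Perron entries of the earlier images sum to at most $\sqrt{st}$. So a coincidence has probability at most
\[
\sum_wx_w^2\cdot\frac{\sqrt{st}}{\lambda x_w}\le\frac{\sqrt{stn}}{\lambda}.
\]
Altogether, $\xi$ fails to be injective with probability at most
\[
\frac{(s+t)\sqrt{stn}}{\lambda}+\frac{s^2t^2n}{\lambda^2}\le\frac12+\frac1{16}<1 .
\]
Thus $G$ contains $T_1\square T_2$. The star $K_{1,n-1}$ gives the lower bound $\spex_2(n,T_1\square T_2)\ge\sqrt{n-1}$.
\end{proof}

\section{Concluding remarks}

We have not settled the critical exponent for general finite families. In particular, we do not know whether $\ex(n,F)=O(n^{3/2})$ implies $\spex_2(n,F)=O(\sqrt n)$ for every graph $F$. Since $\sum_vd(v)^2\le n\lambda(G)^2$, a positive answer would prove the case of exponent $3/2$ of the conjecture of F\"uredi and K\"undgen \cite{FK,GLMP}, which asserts that no logarithm occurs at the transition for degree powers. Theorem~\ref{thm:grid} confirms that case for products of two trees.

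We have also not determined the leading constants in the noncritical cases of Theorem~\ref{thm:power}. For $r=\alpha=2$ and $3/2<p<2$, the constant was shown in \cite{CZZ} to be the supremum of
\[
\frac{2\lambda_{\max}\bigl((\sqrt{a_ia_l}\,Q_{il})_{i,l}\bigr)}{\Delta(a,Q)},\qquad
\Delta(a,Q)=\max_{0\le s\le a,\ s\ne0}\frac{s^{\mathsf T}Qs}{\|s\|_1^p},
\]
over positive probability vectors $a$ and nonzero symmetric nonnegative matrices $Q$. Its authors asked about the structure of the near-extremizers. Adding one more scale, as in the construction $G(g)$, shows that no finite kernel is optimal.

\begin{proposition}
For $3/2<p<2$, this supremum is not attained.
\end{proposition}

\begin{proof}
Take any $(a,Q)$, scaled so that $\Delta(a,Q)=1$. Let $\mu>0$ be the largest eigenvalue in the numerator, and let $u\ge0$ be a unit eigenvector for it. Multiply $a$ by $1-\varepsilon$, and add an index $0$ with $a_0=\varepsilon$, $Q_{00}=0$ and $Q_{0i}=Q_{i0}=\varepsilon^{p-2}/4$ for $i\ne0$.

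Let $s$ be admissible for the new pair, and put $\xi=\|s\|_1$. The new terms in $s^{\mathsf T}Qs$ sum to at most $\frac12\min\{\varepsilon,\xi\}^{p-1}\xi$. The old terms sum to at most $\xi^p$. They sum to at most $\xi^p/2$ when $\xi\le\xi_0$, where $\xi_0>0$ depends only on $p$ and the original $Q$. Hence the new value of $\Delta$ is at most $1+O(\varepsilon^{p-1})$.

On the span of the new coordinate and $u$, the new matrix acts as the quadratic form $\left(\begin{smallmatrix}0&b\\ b&(1-\varepsilon)\mu\end{smallmatrix}\right)$ with $b=\Theta(\varepsilon^{p-3/2})$. Its largest eigenvalue is therefore at least $(1-\varepsilon)\mu+\Omega(\varepsilon^{2p-3})$. Since $0<2p-3<p-1<1$, the quotient increases strictly for small $\varepsilon$.
\end{proof}

\end{document}
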